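# Fixed-point multipliers determine a general endomorphism of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milnor proved that a quadratic rational map is determined up to conjugacy by the multipliers at its fixed points. On $\mathbb P^1$ this fails in every higher degree. We prove that on $\mathbb P^N$, $N\ge2$, it holds for a general endomorphism of every degree $d\ge2$.

## 1. Introduction

We work over $\mathbb C$, and "general" means "in a dense Zariski-open set". Let $\mathcal M_d^N$ be the moduli space of endomorphisms of $\mathbb P^N$ of algebraic degree $d\ge2$. Such a map $f$ has $n=1+d+\dots+d^N$ fixed points, counted with multiplicity. Its *fixed-point spectrum* $\Lambda(f)\in\operatorname{Sym}^n(\mathbb C^N)$ is the unordered list of the characteristic polynomials of $Df$ at these points.

**Previous results.** Milnor [Mi, Lemma 3.1] showed that $\Lambda$ identifies $\mathcal M_2^1$ with $\mathbb C^2$. For $N=1$ and $d\ge3$ a dimension count shows that other periods are needed. McMullen [Mc] proved that all multipliers together determine a map up to finitely many choices, outside the flexible Lattès locus. Ji and Xie [JX] proved generic uniqueness. Zhang [Z] recently showed that periods one and two suffice, following Huguin's theorem for polynomials [Hg].

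For $N\ge2$ much less was known; see [DS, Hz] for the problem.

* Gauthier, Taflin and Vigny [GTV] proved that the eigenvalues at periodic points *of all periods* determine a general map *up to finitely many choices*. Gorbovickis and Taflin [GT] obtained related independence theorems.
* For fixed points, Guillot proved generic finiteness when $N=d=2$, and a theorem of Lins Neto [LN] bounds the number of choices by $240$ (see [GR, §1]).
* Guillot and Ramírez [GR] proved generic uniqueness among quadratic maps of $\mathbb P^2$ with an invariant line. They asked to what extent the fixed-point multipliers determine a map, and in particular for the exact number of choices when $N=d=2$ [GR, Problem 1.3].

We show that the number is one, in all dimensions $N\ge 2$ and all degrees.

**Theorem.** *Let $N\ge2$ and $d\ge2$, and let $f$ be a general endomorphism of $\mathbb P^N$ of degree $d$. Every endomorphism $g$ of degree $d$ with $\Lambda(g)=\Lambda(f)$ is conjugate to $f$ under $\mathrm{PGL}_{N+1}$. Equivalently, $\Lambda$ maps $\mathcal M_d^N$ birationally onto its image.*

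Thus $\Lambda$ is birational onto its image if and only if $N\ge2$ or $d=2$. In these cases the symmetric functions of the fixed-point multipliers generate the function field of $\mathcal M_d^N$. The word "general" cannot be omitted, since isospectral families exist [Hz].

**Method.** We use Guillot's correspondence between maps and foliations (see [GR]). The maps with a given foliation sweep out a linear space inside the variety of spectra. We show that only one such space passes through a general spectrum, and we recover the map from it. This follows the spirit of variational Torelli theorems [Do]. The use of power maps and of Jouanolou's foliation as test points has precedents in [GT] and [LP]. Apart from classical facts, the only external input is the rank theorem of [LP], stated in §5.

## 2. Maps and foliations

Put $V=\mathbb C^{N+1}$, with basis $\epsilon_0,\dots,\epsilon_N$, and put $e=d-1$. Let $S_j$ be the space of forms of degree $j$. Write $\theta_i=x_i\partial_i$ and $E=\sum\theta_i$. For an integer vector $r$, let $|r|$ be the sum of its entries.

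We regard a lift $F\in S_d\otimes V$ of $f$ as a vector field. Its *foliation* $X$ is its class modulo $S_eE$. The map $F\mapsto(X,h)$ with $h=\operatorname{div}F\in S_e$ is a linear isomorphism. Conjugacy classes of maps are the $\mathrm{GL}(V)$-orbits of lifts. Variations tangent to orbits are called *trivial*.

A *zero* of $X$ is a point $[p]$ with $F(p)=c_pp$. The operator $A_p=DF(p)-c_p$ on $V/\mathbb Cp$ depends only on $X$ and $p$, and
$$Df_{[p]}=1+A_p/c_p,\qquad h(p)=(N+d)c_p+\operatorname{tr}A_p.\tag{1}$$
Call $X$ *nondegenerate* if all $A_p$ are invertible. It then has $n$ zeros.

**Lemma 1.** *A general $X$ is nondegenerate, its zeros lie on no hypersurface of degree $\le d$, and any $N+1$ of them are linearly independent.*

*Proof.* The power map $F^0=\sum x_i^d\partial_i$ is nondegenerate. A form of degree $\le d$ vanishing at its zeros is a constant linear combination of the $x_i^d-x_i$, hence is zero.

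Let $p_1,\dots,p_j$, $j\le N$, be independent, with span $M$. Having these zeros imposes $jN$ linear conditions on $F$. For a general such $F$, the $M$-component of $F|_M$ has finitely many zeros in $\mathbb PM$. The $V/M$-component can be chosen independently, and vanishes at none of them except the $[p_i]$. Since the $[p_i]$ depend on $jN$ parameters, the last assertion follows. ∎

A *marking* of a nondegenerate $X$ is an ordering of its zeros together with lifts $p$ such that $\det A_p=1$. It extends holomorphically to nearby foliations. Define
$$\beta(X)=(\text{characteristic polynomial of }A_p)_p,\qquad L_X=\{(g(p))_p:g\in S_e\}\subset\mathbb C^n,$$
$$\Phi(F)=\big(\beta(X),(h(p))_p\big).$$
By (1), two maps with nondegenerate foliations have the same spectrum exactly when they have the same $\Phi$ for suitable markings.

Let $K(X)$ be $\ker d\beta_X$ modulo trivial variations. A variation $Y$ of $X$ moves the lifts with velocities $v_p$. We obtain a bilinear map
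$$K(X)\times S_e\to\mathbb C^n/L_X,\qquad D_Yg=(dg_p(v_p))_p .$$

Suppose the zeros of $X$ span $V$, so that $\mathfrak{gl}(V)$ acts freely at $X$. A *limit space* at $X$ is a Grassmannian limit of spaces $K(X_i)$ of the generic dimension, with $X_i\to X$. Limit spaces exist and lie in $K(X)$, and a limit of limit spaces is a limit space.

## 3. A criterion

Call a finite set $\Gamma\subset V\setminus0$ *$e$-rigid* if all solutions $T\in\operatorname{End}S_e$, $v_p\in V$ of
$$(Tg)(p)=dg_p(v_p)\qquad(g\in S_e,\ p\in\Gamma)$$
come from $\mathfrak{gl}(V)$, that is, $v_p=Bp$ and $Tg=dg(Bx)$. This is an open condition on $\Gamma$.

**Lemma 2.** *For $N\ge2$, a general set of $\dim S_{e+1}$ points is $e$-rigid.*

*Proof.* The case $e=1$ is immediate. For $e\ge2$, let $\bar S$ denote forms in $x_1,\dots,x_N$. Take $\Gamma=\Gamma_1\cup\Gamma_2$, where $\Gamma_1$ consists of $\dim S_e$ general points with $x_0=1$, and $\Gamma_2$ of $\dim\bar S_{e+1}$ general points with $x_0=0$. We reduce a solution to zero by subtracting elements of $\mathfrak{gl}(V)$.

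For $g\in\bar S_{e-1}$, the form $\phi(g)=T(x_0g)|_{x_0=0}$ takes the values $(v_p)_0\,g(p)$ on $\Gamma_2$. For $g'\in \bar S_{e-2}$, the equality $x_j\phi(x_ig')=x_i\phi(x_jg')$ therefore holds on $\Gamma_2$, and hence identically. So $\phi$ is multiplication by a linear form. After a subtraction, $(v_p)_0=0$ on $\Gamma_2$.

Now $T(x_0g)=x_0T'g$ for some $T'\in\operatorname{End}S_{e-1}$, and on $\Gamma_1$
$$(T'g)(p)=dg_p\Big(v_p+\frac{(v_p)_0}{e-1}\,p\Big).$$
By induction the vector in parentheses is $Bp$, so $v_p=Bp-(Bp)_0\,p/e$. Subtract $B$ and a scalar. Then $Tg=\lambda g$ on $\Gamma_1$ for all $g$, with a fixed $\lambda\in\bar S_1$.

Let $\rho:\bar S_{e+1}\to S_e$ be interpolation on $\Gamma_1$. For $p\in\Gamma_2$, the form $g_p=(p_2x_1-p_1x_2)^2x_1^{e-2}$ is singular at $p$. Hence
$$\rho(\lambda g_p)(p)=(Tg_p)(p)=0 .$$
These equations force $\lambda=0$ for general $\Gamma_1$. It suffices to check this for $\Gamma_1=\{(1,a):a\in\mathbb N^N,\ |a|\le e\}$. Products of falling factorials of total degree $e+1$ vanish on this set, so $\rho(q)|_{x_0=0}=\frac12\sum x_i\partial_i^2q$. Therefore $\rho(\lambda g_p)(p)=\lambda(p)p_1^{e-1}p_2(p_1+p_2)$, and $\lambda=0$.

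It follows that $T=0$, and then that all $v_p=0$. ∎

When $N=2$, the residue theorem [GH] for the section $X$ of $T_{\mathbb P^2}(e)$ gives $\sum_pg(p)/\det A_p=0$ for $g\in S_{2e}$. So $L_X$ is isotropic for the standard bilinear form on $\mathbb C^n$. Differentiating this, we see that
$$\omega_Y(a,b)=\sum_p da_p(v_p)\,b(p)$$
is a skew form on $S_e$.

**Proposition 3.** *The Theorem holds for $(N,d)$ if a general $(X,h)$ has the following two properties.*

(i) *The map $Y\mapsto D_Yh$ is injective on $K(X)$.*

(ii) *There are no subspaces $0\ne U\subset K(X)$ and $W\subset S_e$ with $h\in W$, $\operatorname{codim}W=\dim U$, $D_UW\subset D_Uh$ and, if $N=2$, $\omega_U(W,W)=0$.*

*Proof.* By (i), $\ker d\Phi$ consists of the trivial variations at a general $F$. Hence $\Lambda$ is generically finite on $\mathcal M_d^N$, and its general fibre avoids any given proper closed subset.

Suppose the Theorem fails. Then some irreducible family of nonconjugate isospectral pairs $(F,F')$ dominates both factors. Near a general such pair, the two local branches of $\Phi$ are submersions onto the same manifold, and their fibres are local orbits. So there is a local biholomorphism $\sigma:F\mapsto F'$ with $\Phi(F')=\Phi(F)$ and with $F'$ never conjugate to $F$. Shrink its domain so that $\dim(L_X\cap L_{X'})$ is constant.

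*Step 1: $L_X=L_{X'}$.* Identify $S_e$ with $L_X$, and put $W=L_X\cap L_{X'}\ni h$. For $y\in L_{X'}$ near $h$, let $X(y)$ be the foliation of $\sigma^{-1}(X',y)$. Then $\beta(X(y))$ is constant and $y\in L_{X(y)}$.

Differentiating in a direction $u\in L_{X'}$ gives $Y(u)\in K(X)$ with $D_{Y(u)}h=u\bmod L_X$. By (i), the map $u\mapsto Y(u)$ has kernel $W$. Its image $U$ thus satisfies
$$\dim U=\operatorname{codim}W,\qquad D_Uh=(L_X+L_{X'})/L_X.$$
Differentiating sections of the bundle $L_{X(y)}\cap L_{X'}$ gives $D_UW\subset D_Uh$. If $N=2$, isotropy of $L_X$ and $L_{X'}$ gives $\omega_U(W,W)=0$. By (ii), $U=0$.

*Step 2: reconstruction.* By Step 1 there is $\psi\in\mathrm{GL}(\operatorname{Sym}^eV)$, holomorphic in $F$, with $\psi(p^e)=p'^e$ for corresponding lifts. Since $c_p=c_{p'}$, we may rescale $p$ and $p'$ by a common factor so that $F(p)=p$ and $F'(p')=p'$.

Choose a set $\Gamma$ of $\dim S_d$ of these lifts lying on no hypersurface of degree $d$. The map $F\mapsto\Gamma$ is a local isomorphism, inverted by interpolation. So we may assume that $\Gamma$ is $e$-rigid. Along any variation,
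$$\dot\psi(p^e)+e\,\psi(p^{e-1}\dot p)=e\,p'^{e-1}\dot p'.\tag{2}$$

Suppose $\dot p'=0$ on the corresponding set $\Gamma'$. By (2) and rigidity, $\dot F$ is trivial. Then $\dot F'$ is trivial, and it is zero because $\Gamma'$ spans $V$. Thus $F\mapsto\Gamma'$ is also a local isomorphism, and we may assume that $\Gamma'$ is $e$-rigid too.

Now vary $F$ by rescaling the points of $\Gamma$, so that $\dot p=s_pp$. Then (2) reads
$$\dot\psi\psi^{-1}(p'^e)=e\,p'^{e-1}(\dot p'-s_pp'),$$
whence $\dot\psi\psi^{-1}\in\mathfrak{gl}(V)$. If $\mathcal C$ is the cone of $e$-th powers, then $\psi^{-1}(\mathcal C)$ is constant in this family.

Since $n>\dim S_d$, there is a further zero $z$. Write $z^d=\sum_\Gamma w_pp^d$. Powers of independent vectors are independent, so by Lemma 1 at least $N+1$ of the $w_p$ are nonzero, and the corresponding $p$ span $V$. Modulo $z$,
$$A_z\dot z=-\dot F(z)=e\sum w_ps_pp .$$
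So $[z]$ sweeps out an open subset of $\mathbb P^N$, while $z^e$ stays in $\psi^{-1}(\mathcal C)$. Hence $\psi(\mathcal C)=\mathcal C$, and $\psi=\operatorname{Sym}^eg$ for some $g\in\mathrm{GL}(V)$.

Each $p'$ is then $gp$ times an $e$-th root of unity, so $F'(gp)=gp$. Thus $g^{-1}F'g$ and $F$ agree on $\Gamma$, hence everywhere. This is a contradiction. ∎

## 4. The cases $d=2$ and $N\ge3$

**Proposition 4.** *Suppose $d=2$ or $N\ge3$, and let $X$ be general. Then $K(X)=0$, except possibly when $N=d=3$. In that case $\dim K(X)\le1$, and $D_Y$ has rank at least $6$ for $Y\neq0$.*

This gives (i) and (ii), since a one-dimensional $U$ in (ii) would force $\operatorname{rank}D_Y\le2$. To prove it, we bound a limit space at the power map $F^0$.

### 4.1. Equations for a limit space

Normalize lifts by $F(p)=p$. A zero of $F^0$ with support $I$ has $p_j^e=1$ for $j\in I$. There $A_p$ equals $e$ on the tangential space $\mathbb C^I/\mathbb Cp$, and $-1$ on the remaining coordinates.

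Consider a variation $G=\sum G_i\partial_i$, and let $B(G)$ and $C(G)$ be the tangential and normal diagonal blocks of $\dot A_p$. Use the vectors $p_j\epsilon_j$ to identify the tangential space with $\mathbb C^I/\mathbb C\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. We have $\dot p_j=-G_j(p)/e$ for $j\in I$ and $\dot p_i=G_i(p)$ for $i\notin I$. It follows that:

* $B(G)$ has zero row sums, and $B_{jk}=\theta_k(G_j/x_j)(p)$ for $j\neq k$;
* $C_{ik}=\partial_kG_i(p)$, with an extra term $2\delta_{ik}G_i(p)$ if $d=2$.

At any nondegenerate foliation, a variation lies in $\ker d\beta$ exactly when there are numbers $s_p$ with $\operatorname{tr}\big(\phi(A_p)(\dot A_p-s_pA_p)\big)=0$ for all polynomials $\phi$. Apply this at $F^0+tH$, separate the two spectral blocks, and let $t\to0$. We get a limit space on which
$$\operatorname{tr}\big(\phi(B(H))(B(G)-es_p)\big)=0=\operatorname{tr}\big(\phi(C(H))(C(G)+s_p)\big).$$

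Take $H=\sum a_{jl}x_l^e\theta_j+\eta H'$, where $a$ is a general matrix with zero row sums. If $d=2$, put $H'=0$. If $d\ge3$, take $a$ general in the irreducible family of such matrices of rank $\le N-2$, and put $H'=(x^\nu+x^{\nu'})\theta_1$. Here
$$\nu=(b,e-b,0,0,\dots),\qquad\nu'=(0,0,b,e-b,0,\dots),$$
with $b=1$ for $e\le5$ and $b=\lfloor e/2\rfloor$ for $e\ge6$. For $e=3$ we use $\nu'=(0,1,2,0,\dots)$ instead.

The matrix $C(H)$ is diagonal, and at $\eta=0$ its entries $\sum_{l\in I}a_{il}$ are distinct. Let $a_I$ be the $I\times I$ matrix with zero row sums and off-diagonal entries $a_{jl}$. Letting $\eta\to0$ gives a limit space on which
$$C_{ii}(G)=-s_p\quad(i\notin I),\tag{N}$$
$$\operatorname{tr}\big(\phi(a_I)(B(G)-es_p)\big)=0.\tag{T}$$
For $d\ge3$, the operator $a$ on $V/\mathbb C\mathbf 1$ has a two-dimensional kernel, and its other eigenvalues are simple. Let a superscript $0$ denote the block on this kernel. At zeros of full support, the first-order term in $\eta$ gives
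$$\operatorname{tr}\big(B(H')^0(B(G)^0-es_p)\big)=0.\tag{T$'$}$$

Write $G_i=x_iP_i+Q_i$, with $Q_i$ independent of $x_i$. Subtracting the trivial variations $(d\,x_i^ex_j-x_j^d)\partial_i$, we may assume that no $Q_i$ contains a pure power.

By (N), $P_i=P_k$ at the zeros with $p_i=p_k=0$; for $d=2$, use only the coordinate points. As in Lemma 1, this gives $P_i\equiv P_k\bmod(x_i,x_k)$. Hence a single form $P$ satisfies $P\equiv P_i\bmod x_i$ for all $i$. Subtract $PE$ and multiples of the trivial variations $x_i^d\partial_i$. Now $x_i\mid P_i$, and $P_i$ has no term $x_i^e$.

**If $d=2$,** then all $P_i=0$. At $p=\epsilon_j+\epsilon_k$ we have $B(G)=0$, so $s_p=0$. Then (N) gives $Q_i(p)=0$ for $i\neq j,k$. Hence $G=0$, which settles this case.

### 4.2. Degrees $d\ge3$

By (N), $s_p=0$ at all zeros of proper support. Conditions (N) and (T) are invariant under diagonal matrices of $e$-th roots of unity. So they hold separately for each component $G_r$ of $G$, made up of the terms $x^\mu\theta_i$ with $\mu\equiv r\pmod e$, where $r\in[0,e-1]^{N+1}$. We evaluate at the points $\sum_{j\in I}\epsilon_j$. Each rank condition below is open in $a$, so it may be checked on a special $a$.

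The possible terms of $G_r$ are:

1. $x^r\theta_i$, with $|r|=e$ and $r_i>0$;
2. $x^{r-e\epsilon_i}\theta_i$, with $|r|=2e$ and $r_i=e-1$;
3. $x_j^ex_k\partial_i$, with $i,j,k$ distinct and $r=(e-1)\epsilon_i+\epsilon_k$.

**Terms of the third kind vanish.** Take $i=0$, $k=1$, and write
$$G_r=x^r(\alpha\theta_0+\alpha'\theta_1)+\sum_{j\ge2}x_j^e(b_jx_1\partial_0+b_j'x_0\partial_1),$$
where $b_j'=0$ unless $e=2$. For $I=\{0,1\}\cup J$,
$$-\operatorname{tr}B=\alpha+(e-1)\alpha'+(e+1)\sum_J(b_j+b_j').$$
This vanishes for $|J|\le1$, since $N\ge3$. Hence $\alpha+(e-1)\alpha'=0$ and $b_j+b_j'=0$. This suffices if $e\ge3$.

If $e=2$, the trace now vanishes for every $J$, and so does $s_p$. Let $a$ have row $0$ equal to $(1-N,0,1,\dots,1)$ and all other rows zero. Then $\operatorname{tr}(a_IB)=|J|(\alpha+3\sum_Jb_j)$. Taking $|J|=1,2$ gives $G_r=0$.

For the remaining terms, let $y_i$ be the coefficient of the term involving $\theta_i$. Then $y$ is supported in $J=\operatorname{supp}r$, and for $I\supset J$
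$$B_{jk}=y_jr_k-|r|y_j\delta_{jk}.\tag{3}$$

**Classes of proper support vanish.** Choose $i\in J$ and $l\notin J$. Take $a_{ji}=w_j=-a_{jl}$ with $w$ general, and all other entries zero.

The operator $a_J$ is diagonal, with distinct eigenvalues, in the basis $\epsilon_j$ ($j\ne i$). So (T) on $J$ gives $(|r|-r_j)y_j=-r_jy_i$ for $j\ne i$. On $J\cup\{l\}$ the trace of $B$ is still zero, so (T) also gives
$$0=\operatorname{tr}(a_JB)-\operatorname{tr}(a_{J\cup\{l\}}B)=\sum_Jw_j(|r|-r_j)y_j=y_i\Big(w_i(|r|-r_i)-\sum_{j\ne i}w_jr_j\Big).$$
Hence $y=0$.

**Classes of full support.** Suppose $|r|=2e$ and only one entry of $r$ equals $e-1$. If $y\ne0$, then $B$ has rank one and is not scalar. But (T) makes its traceless part orthogonal to $a$, and the matrices $a$ of rank one span $\operatorname{End}(V/\mathbb C\mathbf 1)$. So $y=0$ for general $a$. Two types of class survive:

(a) $|r|=e$, with all entries positive;

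(b) $N=3$, and $r$ is a permutation of $(e-1,e-1,1,1)$.

No difference of two surviving classes is congruent to $\nu-\nu'$ modulo $e$:

* For $e=2$ there is at most one class.
* For $e=3$, two classes differ in an even number of places, whereas $\nu$ and $\nu'$ differ in three.
* For $e=4$, all entries of surviving classes are odd.
* For $e=5$, the entries lie in $\{1,2,4\}$, with at most one $2$ in each class. So a difference has at most two entries $\pm1$.
* For $e\ge6$, we have $b\ge3$. Two classes (b) differ by entries $0,\pm2$. Two classes (a) are at $\ell^1$-distance at most $2(e-N-1)<4b$. A mixed pair would give $e\ge4(b-1)$, which is false.

Fourier expansion of (T′) over the zeros of full support therefore gives one equation for each pair $(r,\nu)$ and one for each pair $(r,\nu')$.

To compute the rank of these equations, take $a$ diagonal in the basis $\epsilon_1,\dots,\epsilon_N$ of $V/\mathbb C\mathbf 1$, with kernel $\langle\epsilon_1,\epsilon_2\rangle$. The only nonzero row of $B(x^\nu\theta_1)^0$ is the first, $(\nu_1-e,\nu_2)$, and likewise for $\nu'$. Since $\nu_1<e$ and $\nu_2=0\ne\nu_2'$, conditions (T) and (T′) say that $B(G_r)$ has constant diagonal and zero $(2,1)$ entry in this basis. By (3),
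$$r_j(y_j-y_0)-|r|y_j\ \text{ is independent of }j\ge1,\qquad y_2=y_0.$$
Hence $y\in\mathbb C\mathbf 1$. In case (a), $G_r$ is a multiple of $E$. In case (b) with $e\ge3$, the vector $y$ has zero entries, so $y=0$.

**The case $N=d=3$.** What remains is $Y=\sum_i\partial_i(x_0x_1x_2x_3)\,\partial_i$. Here $v_p=0$ when $|I|\le2$, and $v_p$ is a nonzero multiple of $\epsilon_i$ when $I$ omits only $i$.

Suppose $(dg_p(v_p))_p$ is the list of values of a quadric. That quadric vanishes at all $\epsilon_j$ and $\epsilon_j\pm\epsilon_k$, so it is zero. Then $\partial_ig$ vanishes at the four zeros whose support omits only $i$. So $g$ is diagonal, and $\operatorname{rank}D_Y\ge10-4=6$. Semicontinuity completes the proof of Proposition 4. ∎

## 5. The case $N=2$, $d\ge3$

Lins Neto and Pereira [LP] proved that the Baum–Bott map $X\mapsto((\operatorname{tr}A_p)^2/\det A_p)_p$ has generic rank $d^2+d$. Thus $\dim K(X)=3d-6$ for general $X$. We use this only for $d=3,4$.

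### 5.1. Spaces of skew forms

Let $\omega:K\to\bigwedge^2L^*$ be a linear map. Call $h\in L$ *regular* if $Y\mapsto\omega_Y(h,\cdot)$ is injective. An *$r$-pair through $h$* consists of subspaces $U\subset K$ and $W\subset L$ with
$$h\in W,\qquad\dim U=\operatorname{codim}W=r\ge1,\qquad\omega_U(W,W)=0.$$
If $h$ is regular, comparing dimensions gives
$$W=\{g:\omega_U(h,g)=0\},\qquad\omega_U(g,\cdot)\subset\omega_U(h,\cdot)\ \text{ for }g\in W.\tag{4}$$

By Proposition 3, it remains to prove the following.

**Proposition 5.** *For general $(X,h)$, the vector $h$ is regular for $K(X)$ and lies on no pair.*

Regularity is an open condition, and lying on an $r$-pair is a closed one. So it suffices to find such a vector for one limit space.

**Lemma 6.** *Let $k=\dim K$ and $m=\dim L\ge k+2$. Suppose that for each $s$ the set $\{Y\ne0:\operatorname{rank}\omega_Y=s\}$ is empty or has dimension $\le s-2$. Then a general $h$ is regular and lies on no pair.*

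*Proof.* The set $\{(Y,g):Y\ne0,\ \omega_Y(g,\cdot)=0\}$ has dimension $\le m-2$. So the vectors $g$ for which $Y\mapsto\omega_Y(g,\cdot)$ has kernel of dimension $j\ge1$ form a set of dimension $\le m-2-j$. In particular, a general $h$ is regular.

For such a $g$, the space $g^\perp=\{h:\omega_K(g,h)=0\}$ has dimension $m-k+j$. Hence the $(g,h)$ with $g$ nonregular and $g\in h^\perp$ form a set of dimension $\le2m-k-2$. For general $h$, the nonregular vectors thus have codimension $\ge2$ in $h^\perp$. So some plane $\langle h,g\rangle\subset h^\perp$ contains no nonregular vector other than $0$.

Given a pair through $h$, (4) shows that $\omega(h,\cdot)^{-1}\omega(g,\cdot)$ is an endomorphism of $U$. An eigenvalue $c$ makes $g-ch$ nonregular, a contradiction. ∎

### 5.2. Jouanolou's foliation

Let $X_*=\sum x_{i+1}^d\partial_i=\sum x^{\alpha_i}\theta_i$, where $\alpha_i=d\epsilon_{i+1}-\epsilon_i$ and indices are taken modulo $3$. The group $\{g\in(\mathbb C^*)^3:g^{\alpha_i}=1\text{ for all }i\}$ preserves $X_*$ and permutes its zeros transitively. Its characters are exponents modulo the lattice $\sum\mathbb Z\alpha_i$.

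The $i$-th coordinate of $\sum n_j\alpha_j$ is $dn_{i-1}-n_i$. If it is nonnegative, then $n_{i-1}\le0$ implies $n_i\le0$. Hence:
$$\text{a nonzero lattice vector }\textstyle\sum n_j\alpha_j\text{ with nonnegative entries has all }n_j\ge1.\tag{5}$$

Put $\zeta=\exp(2\pi i/3)$, $\lambda=d\zeta-1$ and $z_a=\sum a_j\zeta^j$. Near $(1,1,1)$ use coordinates $x_j=\exp(\zeta^j\xi_1+\zeta^{-j}\xi_2)$. Then $x^a=\exp\langle a,\xi\rangle$, where $\langle a,\xi\rangle=z_a\xi_1+\bar z_a\xi_2$, and $\theta_j=\frac13(\zeta^{-j},\zeta^j)$. The first component of $X_*$ is
$$\lambda\xi_1+\tfrac12\bar\lambda^2\xi_2^2+\tfrac12\lambda^2\bar\lambda\,\xi_1^2\xi_2+O(|\xi|^4).\tag{6}$$
The second is obtained by exchanging $\xi_1\leftrightarrow\xi_2$ and $\lambda\leftrightarrow\bar\lambda$. Let $\lambda_1,\lambda_2$ denote the eigenvalues at the perturbed zero.

A variation $x^\mu y$, with $y$ a constant vector, moves the zero by $v=-A^{-1}y$, where $A=\operatorname{diag}(\lambda,\bar\lambda)$. It gives
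$$\delta\log(\lambda_1/\lambda_2)=-z_\mu v_1+\bar z_\mu v_2.\tag{7}$$
Here $|\mu|=e$, and either $\mu\ge0$ with $y$ arbitrary, or exactly one entry $\mu_i$ is $-1$ and $y\in\mathbb C\theta_i$. The kernel of $d\beta$ is cut out by one equation for each character.

Suppose two such exponents differ by $\sum n_i\alpha_i$. Then $\sum n_i=0$, and all $|n_i|\le1$, since otherwise some coordinate has absolute value at least $2d>d+1$. So the only coincidences of characters are $\{\alpha_0,\alpha_1,\alpha_2\}$ and the cyclic images of $\{(0,d,-1),(1,-1,e)\}$.

In these classes, and for $\mu=e\epsilon_i$, the kernel is exactly the nine-dimensional space of trivial variations. If $\mu_i=-1$, then (7) vanishes only when $z_\mu\in\mathbb Rz_{\alpha_i}$, that is, when $\mu=\alpha_i$. Therefore
$$K(X_*)=\bigoplus K_\mu\qquad(\mu\ge0,\ |\mu|=e,\ \mu\ne e\epsilon_i).$$
The space $K_\mu$ is the line $v\in\mathbb C(\bar z_\mu,z_\mu)$, except for $\mu=\frac e3\mathbf 1$, where $v$ is arbitrary.

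Summing over the zeros and using (5), we find for $Y\in K_\mu$, up to a constant factor,
$$\omega_Y(x^a,x^b)=\begin{cases}\langle a-b,v\rangle&\text{if }a+b+\mu=e\mathbf 1,\\0&\text{otherwise.}\end{cases}\tag{8}$$
For $\mu\neq\frac e3\mathbf 1$ we normalize the generator so that the first value is $(a-b)\cdot\mu=\|b\|^2-\|a\|^2$.

We also need second derivatives along $X_*+sx^\mu y+tx^\nu y'$. Assume that the displacements have the form $(v,\bar v)$ and $(v',\bar v')$, and denote such vectors by their first coordinate. By (6), the rows of $\partial_sA$ are $(b_1,b_2)$ and $(\bar b_2,\bar b_1)$, where
$$b_1=-\lambda z_\mu v,\qquad b_2=\bar\lambda^2\bar v-\lambda\bar z_\mu v .$$
Define $b_1',b_2'$ likewise. The mixed derivatives of the zero and of $\log\lambda_1$ are
$$u=\langle\mu,v'\rangle v+\langle\nu,v\rangle v'-\bar\lambda^2\bar v\bar v'/\lambda,\tag{9}$$
$$2|\lambda|^2\operatorname{Re}(v\bar v')+\frac{\langle\mu,v'\rangle b_1+\langle\nu,v\rangle b_1'}{\lambda}-\frac{b_1b_1'}{\lambda^2}+\frac{2\operatorname{Re}(b_2\bar b_2')}{\lambda(\lambda-\bar\lambda)}.\tag{10}$$
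The mixed derivative of $\log\lambda_2$ is the conjugate of (10). As functions of the zero, these quantities have character $\mu+\nu$.

Below, $(a_0a_1a_2)$ denotes the monomial $x^a$.

### 5.3. Degree 3

By (8), $K(X_*)$ is spanned by three forms of rank two. They pair $(200)$ with $(011)$, $(020)$ with $(101)$, and $(002)$ with $(110)$. So $K$ is a bundle of rank three near $X_*$, and its general element has rank six. By Lemma 6, it suffices to show that for general $X$ no nonzero element has rank $\le2$.

Suppose otherwise, and take
$$X_t=X_*+39t\,(x_0x_1^2\partial_2+x_1x_2^2\partial_0+x_2x_0^2\partial_1).$$
There are $Y_t\in K(X_t)$ of rank $\le2$ which converge, along a sequence $t\to0$, to a generator of some $K_\mu$. By cyclic symmetry we may take $\mu=(0,1,1)$ and $v=1$.

The entries of $\omega_{Y_t}$ pairing $(020)$ or $(002)$ with $(200)$ or $(011)$ vanish on all of $K(X_*)$, so they are $O(t)$. The Plücker relation then gives
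$$\omega_{Y_t}\big((020),(002)\big)=O(t^2).\tag{11}$$
This entry also vanishes on $K(X_*)$. So its first-order term can be computed using any holomorphic section of $K$ extending $Y_0$.

The entry is a sum over the zeros, each term being a nonzero multiple of $v_1-v_2$, which vanishes at $t=0$. Its derivative is therefore a nonzero multiple of the component of $\partial_t(v_1-v_2)$ with character $(2,0,0)$. Only the term of $X_t-X_*$ with exponent $\nu=(1,2,-1)$ contributes, as $\mu+\nu=(2,0,0)+\alpha_0$. For it,
$$v'=\zeta-3,\qquad\langle\mu,v'\rangle=7,\qquad\langle\nu,v\rangle=1,$$
$$b_1=\lambda,\qquad b_2=6+18\zeta,\qquad b_2'=26-26\zeta .$$
So (9) gives $u=12-6\zeta$, and (10) equals $-84+8\sqrt{-3}\,\bar\lambda$. The mixed derivative of $\log(\lambda_1/\lambda_2)$ is thus $-40\sqrt{-3}$.

To stay in $K(X_t)$, the section needs a first-order correction with exponent $(2,0,0)$. By (7), its displacement $w$ satisfies $w_1-w_2=-20\sqrt{-3}$. The required component is
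$$u-\bar u+w_1-w_2=-26\sqrt{-3}\ne0,$$
contradicting (11).

### 5.4. Degree 4

Take $Y\in K_{111}$ with $v=1$. By (10), the second derivative of $\log(\lambda_1/\lambda_2)$ along $Y$ is
$$2|\lambda|^2(\lambda+\bar\lambda)/(\lambda-\bar\lambda)\ne0 .$$
Its character $(2,2,2)\equiv-(1,1,1)$ is not the character of any variation, by (5). Hence no elements of $K(X_*+tY)$ converge to $Y$. We may therefore choose a limit space $K$, of dimension six, that does not contain $K_{111}$. We check that Lemma 6 applies to it.

Name the coordinates on $S_3$ as follows: $\gamma$ is dual to $(111)$; $\kappa_i$ is dual to $x_i^3$; $y_0,y_1,y_2$ are dual to $(210),(021),(102)$; and $z_0,z_1,z_2$ are dual to $(012),(201),(120)$. After rescaling $\gamma$ and the $\kappa_i$, the forms (8) are
$$\gamma\wedge\phi+\sum\kappa_i\wedge\phi_i+\Omega,$$
where
$$\phi=\sum(t_iz_i+t_i'y_i),\qquad\phi_i=t_{i+1}z_i+t_i'y_{i+1},\qquad\Omega=\sum c_i\,y_i\wedge z_i,\quad\sum c_i=0 .$$
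Let $M=\langle\phi,\phi_0,\phi_1,\phi_2\rangle$. The rank is $2\dim M+\operatorname{rank}(\Omega|_{M^\perp})$. We distinguish cases by the number of nonzero $\phi_i$.

*None.* There are two parameters, and nonzero forms have rank $\ge4$.

*One, say $\phi_0$.* There are four parameters, and $\dim M=2$. Rank four requires $c_2=t_1t_0'(c_0-c_1)=0$, a locus of dimension two.

*Two, say $\phi_0$ and $\phi_1$.* There are six parameters, and $\dim M=3$. Rank six means $\phi\wedge\phi_0\wedge\phi_1\wedge\Omega=0$, that is,
$$t_0't_2c_0=t_0't_2c_2=t_0't_1t_1'(c_0-c_1)=t_2t_1t_1'(c_1-c_2)=0 .$$
These equations have no common factor, so the locus has dimension $\le4$.

*Three.* The rank is at least six. Equality requires that the three products $t_it_i'$ be equal and that $c_it_it_i'=0$ for all $i$. If the products are nonzero, this locus has dimension four. Otherwise $t=0$ or $t'=0$. These two five-dimensional spaces contain $K_{111}$, so they meet $K$ in dimension $\le4$.

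Thus Lemma 6 applies.

### 5.5. Degree 5

Let $[\mu]$ denote the twelve dual basis vectors of $K(X_*)^*$. Then (8) reads
$$\omega(x^a,x^b)=(\|b\|^2-\|a\|^2)\,[4\cdot\mathbf 1-a-b],$$
where a symbol outside this basis is zero. Take $h=(211)+(022)+(310)$. The map $\omega(h,\cdot)$ is:

| monomial | image | monomial | image | monomial | image |
|---|---|---|---|---|---|
| (400) | 8[022] | (130) | 4[103] | (202) | 2[031] |
| (040) | 0 | (031) | 4[202] | (211) | −2[211] |
| (004) | 6[130] | (103) | 4[130] | (022) | 2[211] − 2[112] |
| (310) | 2[112] | (013) | 4[220] | (121) | −2[301] − 4[013] |
| (301) | 2[121] | (220) | 2[013] | (112) | −2[310] − 4[022] |

It is onto, so $h$ is regular. Suppose $(U,W)$ is a pair through $h$, and put $R=U^\perp$. By (4), $W$ is the preimage of $R$ under this map. Also $\omega(W,W)\subset R$. We apply these two facts alternately.

1. $W$ contains $(040)$ and $g_1=2(004)-3(103)$. Pairing them gives $[301]\in R$, so $g_2=(121)+2(220)\in W$.
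2. We have $\omega(g_1,g_2)=12[121]-20[220]$, so $g_3=6(301)-5(013)\in W$.
3. Pairing $(040)$ with $g_3$ gives $[103]\in R$, so $(130)\in W$.
4. Pairing $g_1$ with $(130)$ gives $[310]\in R$, so $g_4=2(112)+(400)\in W$.
5. Pairing $(130)$ with $g_4$ gives $[202]\in R$, so $(031)\in W$.
6. Pairing $(031)$ with $g_4$ gives $[013]\in R$, so $(220),(121)\in W$.
7. Pairing $g_1$ with $(121)$ gives $[220]\in R$. So $[121]\in R$ and $(013),(301)\in W$.
8. Pairing $(121)$ with $(301)$ gives $[022]\in R$, so $(400),(112)\in W$.
9. Pairing $(220)$ with $(013)$ and with $(112)$ gives $[211],[112]\in R$.
10. Pairing $(400)$ with $(013)$ gives $[031]\in R$, so $(202)\in W$. Pairing $(202)$ with $(112)$ gives $[130]\in R$.

All twelve basis vectors lie in $R$. So $U=0$, a contradiction.

### 5.6. Degrees $d\ge6$

We argue by induction on $d$.

**A problem on a line.** Let $q$ and $\Delta$ be binary forms of degrees $e$ and $2d$, written in an affine coordinate $z$. Let $\Delta$ have simple roots $z_i$. Put
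$$\operatorname{ev}(g)=\big(g(z_i)/\sqrt{\Delta'(z_i)}\big)_i\qquad(\deg g\le e).$$
The image of $\operatorname{ev}$ is isotropic. Let $K_\ell$ be the kernel of the differential of $(q,\Delta)\mapsto\operatorname{ev}(q)$, modulo the four directions given by $\mathfrak{sl}_2$ and by $(q,2\Delta)$. It carries skew forms $\omega^\ell(a,b)=\delta\!\operatorname{ev}(a)\cdot\operatorname{ev}(b)$.

*For general $(q,\Delta)$, we have $\dim K_\ell\le d-2$, and there is a regular vector.* It suffices to check this at $(1,z^{2d}-1)$. The variation $\delta\Delta=z^j$ gives
$$\delta z_i=-\frac{z_i^{j+1}}{2d},\qquad\delta\log\Delta'(z_i)=\frac{j+1-2d}{2d}z_i^j .$$
So the differential has rank $\ge2d-1$, and $\dim K_\ell\le(3d+1)-(2d-1)-4=d-2$.

For $2\le j\le e$, adding a suitable $\delta q\in\mathbb Cz^j$ gives an element $Y_j\in K_\ell$. We have $\omega^\ell_{Y_j}(z^e,z^c)\ne0$ exactly when $c=d-j$. So the $Y_j$ form a basis, and $z^e$ is regular.

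**Degeneration.** Let $X_0$ be a general foliation of degree $d-1$. In the chart $x_0=1$, $z=x_1$, write $X_0=(P,q)$ along the line $\ell=\{x_2=0\}$. For $Y=(Y_1,Y_2)$ of degree $d$, put $\Delta=(qY_1-PY_2)|_\ell$.

The map $Y\mapsto\Delta$ is onto the polynomials of degree $\le2d$. Its kernel is the tangent space at $x_2X_0$ to the family of products of a linear form and a foliation of degree $d-1$. Take $Y$ general in a complement of this kernel. Let $X_0$ vary in a slice transverse to its orbit under the stabilizer of $\ell$. Put
$$X_\varepsilon=x_2X_0+\varepsilon Y .$$
For small $\varepsilon\ne0$, the variations of $(X_0,Y)$ give a complement to the trivial variations of $X_\varepsilon$.

The foliation $X_\varepsilon$ has $d^2-d+1$ zeros near those of $X_0$. It has $2d$ further zeros, at distance $O(\varepsilon)$ from the roots $z_i\in\ell$ of $\Delta$. At these,
$$\operatorname{tr}A=q(z_i)+O(\varepsilon),\qquad\det A=\varepsilon\Delta'(z_i)+O(\varepsilon^2).$$
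After its last $2d$ normalized traces are multiplied by $\sqrt\varepsilon$, the map $\beta$ therefore extends to $\varepsilon=0$ as $(\beta(X_0),\operatorname{ev}(q))$. Let $K'$ be the kernel of the differential of this limit.

Write elements of $S_e$ as $x_2h_0+\sqrt\varepsilon\,g(x_0,x_1)$. Their values at the marked zeros are holomorphic in $(X_0,Y,\sqrt\varepsilon)$. At $\varepsilon=0$ they are the values of $h_0$ at the marked zeros of $X_0$, followed by $\operatorname{ev}(g)$. So $\omega$ converges to the direct sum of the forms for $K(X_0)$ and for $K_\ell$.

*The natural map $K'\to K(X_0)\oplus K_\ell$ is injective.* For an element of its kernel, $\delta X_0$ comes from some $B\in\mathfrak{gl}_3$, and $\delta q\in\mathfrak{gl}_2q$. If $\sum F_i\partial_i$ lifts $X_0$, then $q=F_2|_\ell$. Conjugation by $x_j\partial_2$, for $j=0,1$, changes $q$ by $\pm(x_j\partial_2F_2-F_j)|_\ell$. These two forms are general, so they are independent modulo $\mathfrak{gl}_2q$, because $e+1\ge6$. Hence $B$ preserves $\ell$, and $\delta X_0=0$ by the choice of slice. Then $\delta q=0$, which forces $\delta\Delta=0$, since $\mathfrak{gl}_2$ acts freely at $q$.

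By induction, choose $h_0$ regular for $K(X_0)$ and on no pair. Choose $g$ regular for $K_\ell$. Then $(h_0,g)$ is regular, and so a general $(X,h)$ is regular.

Suppose that a general $(X,h)$ lies on an $r$-pair. Passing to the limit gives an $r$-pair $(U,W)$ through $(h_0,g)$ for the direct sum. By (4), $(h_0,0)\in W$. By (4) again and regularity, $U=U_0\oplus U_\ell$ with $U_0\subset K(X_0)$ and $U_\ell\subset K_\ell$, and $W$ splits accordingly. The choice of $h_0$ forces $U_0=0$. Thus
$$r\le d-2=e-1.$$

**Excluding $r\le e-1$.** By specialization, $K(X_*)$ also has an $r$-pair. By (8), its $r$-pairs form a projective variety invariant under the diagonal torus, acting by weights on the monomials and on the $K_\mu$. Take a fixed point. Then $U$ is spanned by weight vectors, and $W$ is spanned by all monomials outside a set $\Sigma$ of $r$ monomials.

For a nonzero $Y\in K_\mu$, the nonzero entries of $\omega_Y$ form a matching on $\rho=\operatorname{rank}\omega_Y$ monomials. If $Y\in U$, then $\Sigma$ meets every edge of this matching, so $\rho\le2r\le2e-2$.

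The monomials $x^a$ with $a\le e\mathbf 1-\mu$ number $e+1+\sum_{i<j}\mu_i\mu_j$. To obtain $\rho$, we remove those on the line $\langle 2a+\mu-e\mathbf 1,v\rangle=0$. Recall that $e\ge5$.

* If the line is parallel to a side of the triangle of exponents, then $\mu$ is a permutation of $(e-2j,j,j)$ with $1\le j\le e/2$. The line contains $e-j+1$ of these points, so $\rho=j(2e-3j+1)$. This equals $2e-2$ for $j=1$ and is larger otherwise.
* Otherwise the line contains at most $e/2+1$ of these points. If $\max\mu_i\le e-2$, then $\rho\ge2(e-2)+e/2>2e-2$.
* For permutations of $(e-1,1,0)$, the line contains two of these points, so $\rho=2e-2$.

Hence $r=e-1\ge4$, and $\Sigma$ lies in the vertex set of each of the matchings of $U$. The weights of $U$ lie in three groups of three: group $0$ is
$$\{(e-1,1,0),\ (e-1,0,1),\ (e-2,1,1)\},$$
and groups $1$ and $2$ are its cyclic images. On the matching of a weight in group $i$, the exponent $a_i$ takes only two values, one of which is $0$.

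After permuting coordinates, $U$ has two weights in group $0$ and one in group $1$. So $\Sigma$ lies in a set of four monomials that includes $x_2^e$. But one of the two weights in group $0$ has $\mu_2>0$, and its matching omits $x_2^e$. Thus $r\le3$, a contradiction.

This proves Proposition 5. Together with Propositions 3 and 4, it proves the Theorem. ∎
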